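\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bra}[1]{\left( #1 \right)}
\newcommand{\sqa}[1]{\left[ #1 \right]}
\newcommand{\abs}[1]{\left| #1 \right|}

\title[Random Euclidean bipartite minimum spanning trees]{A Short Proof of the Limit Theorems for Random Euclidean Bipartite Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimum spanning tree, bipartite geometric graphs, complete convergence}

\begin{document}

\begin{abstract}
We study the shortest tree that spans $n$ independent uniform points of $[0,1]^d$, coloured red and blue in asymptotically fixed proportions, using only edges between different colours. Correddu and Trevisan showed that its maximum degree has order $\log n$ and that, for $p<d$, the sum of the $p$-th powers of its edge lengths is asymptotic in mean to a constant times $n^{1-p/d}$, the constant being a series of integrals. We give a short proof of both results, based on an elementary bound for the number of components of a bipartite geometric graph and on McDiarmid's inequality. The proof yields convergence in mean and almost surely for every $p>0$ and every $d\ge1$, and it corrects the series for the constant.
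\end{abstract}
\maketitle

\section{Introduction}

A minimum spanning tree (MST) of a connected weighted graph is a tree that reaches every vertex at the least total weight. When the weights are random, its cost is one of the few quantities in combinatorial optimization whose limit can be written down. For the complete graph with independent uniform weights on $[0,1]$, Frieze \cite{Fr} found the limit $\zeta(3)$.

In the Euclidean model the vertices are $n$ independent uniform points of $[0,1]^d$, and an edge costs the $p$-th power of its length. Steele \cite{St} proved that, for $0<p<d$, the cost divided by $n^{1-p/d}$ has an almost sure limit. Larger exponents were treated by Aldous and Steele \cite{AS}, Yukich \cite{Yu}, and de Graaf and Manthey \cite{GM}. Avram and Bertsimas \cite{AB} expressed the limit as a series, by counting the components formed by the edges below a given length.

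This paper concerns the \emph{bipartite} model, in which each point is red or blue and every edge must join the two colours. The degrees of the tree are then unbounded, so the general theories of optimization over two random point sets \cite{BB,GT} do not cover it. Correddu and Trevisan \cite{CT} determined the order of the maximum degree and proved a law of large numbers for the cost, with a series of Avram--Bertsimas type. Our aim is to reach their conclusions by a much shorter route, which also removes their restrictions on $p$ and $d$.

\subsection*{Main results}
The following setting is fixed throughout. Let $d\ge1$. For each $n$, the red points $(X_i)_{i=1}^{n_R}$ and the blue points $(Y_j)_{j=1}^{n_B}$ are independent and uniform on $[0,1]^d$, where
\[ n_R+n_B=n,\qquad \frac{n_R}{n}\to\alpha_R\in(0,1),\qquad \alpha_B=1-\alpha_R.\]
Nothing is assumed about the joint law of the samples for different $n$. Let $G^n$ be the complete bipartite graph on these points, and write $|e|$ for the Euclidean length of an edge. Let $T^n$ be the MST of $G^n$, which is a.s.\ unique, and let $\Delta(T^n)$ be its maximum degree. The first statement contains \cite[Theorem 1.1]{CT}.

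\begin{theorem}\label{thm:degree}
There is $C=C(d,\alpha_R)>0$ such that the inequalities
\[ C^{-1}<\frac{\Delta(T^n)}{\log n}<C\]
fail with a probability that is summable in $n$.
\end{theorem}

The second statement needs some notation. Given integers $k_R,k_B\ge0$ with $k=k_R+k_B\ge1$ and a configuration $u=(u_1,\dots,u_k)\in(\R^d)^k$, colour the first $k_R$ points red and the others blue, and call the two sets $u_R$ and $u_B$. Let $\Theta(k_R,k_B)$ be the set of configurations with $u_1=0$ that are connected by the red--blue edges of length at most $1$. It carries the measure $du=du_2\cdots du_k$; for $k=1$ it is a single point of mass $1$. Let $D(H)$ be the union of the closed unit balls centred at the points of $H$, with $D(\emptyset)=\emptyset$, let $|D(H)|$ be its volume, and put
\[ W(u)=\alpha_R|D(u_B)|+\alpha_B|D(u_R)|>0.\]

\begin{theorem}\label{thm:cost}
Let $p>0$ and $L^n=\sum_{e\in T^n}|e|^p$. Then
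\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\frac{\EE\sqa{L^n}}{n^{1-p/d}}=\beta\in(0,\infty),
\end{equation}
where, with $k=k_R+k_B$,
\begin{equation}\label{eq:series}
\beta=\frac pd\sum_{\substack{k_R,k_B\ge0\\ k\ge1}}\frac{\alpha_R^{k_R}}{k_R!}\frac{\alpha_B^{k_B}}{k_B!}\,\Gamma\bra{k-1+\frac pd}\int_{\Theta(k_R,k_B)}W(u)^{-(k-1+p/d)}\,du.
\end{equation}
Furthermore $L^n/n^{1-p/d}\to\beta$ completely, meaning that $P(|L^n/n^{1-p/d}-\beta|>\epsilon)$ is summable in $n$ for every $\epsilon>0$. In particular the convergence holds almost surely.
\end{theorem}

In \cite[Theorem 1.2]{CT}, convergence of the means is obtained for $p<d$, and almost sure convergence requires in addition $p<d/2$ when $d\le2$. Both the convergence and the series for $p\ge d$ are left open there.

\begin{remark}\label{rem:correction}
Formula \eqref{eq:series} differs from the series printed in \cite[Theorem 1.2]{CT} (we always refer to the arXiv version of July 2021), and the change is necessary. The printed series is $p$ times a quantity independent of $p$, so, if finite, it tends to $0$ with $p$. The true limit does not. Indeed, let $\omega_d$ be the volume of the unit ball. On average $G^n$ has at most $n_Rn_B/n\le n/4$ edges shorter than $(\omega_dn)^{-1/d}$, whereas $T^n$ has $n-1$ edges. Hence the limit in \eqref{eq:mean} is at least $\frac34\omega_d^{-p/d}$.

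The discrepancy is computational. In the proof of \cite[Theorem 4.3]{CT}, the dilation of $k-1$ points by $z^{1/p}$ should have Jacobian $z^{d(k-1)/p}$, and the last integration should be against $y^{p/d-1}dy$. These changes turn the printed $k/d$ into $k-1+p/d$. Moreover, the factors $1/\alpha_R$ and $1/\alpha_B$ in the printed integrals should be dropped, and the terms with $k=1$, which count isolated vertices, should be included.
\end{remark}

Like \cite{AB,CT}, we write the cost as an integral over $z$ of the number of components formed by the edges of length at most $z$. The proof becomes short because of two observations.

First, all components but one contain a vertex next to a grid cell that misses the opposite colour. This bounds the whole integrand by an exponential, so we can pass to the limit one length scale at a time. At a fixed scale, large components and the boundary of the cube are plainly negligible. This replaces the partition of large components, the comparison with the one-colour MST, the passage through the torus and the space-filling curve used in \cite{CT}. It also gives the upper bound on the degree.

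Second, capping the degrees and the edge lengths in the minimization rarely changes its value, and the capped problem has bounded differences by construction. This replaces the two concentration arguments of \cite{CT}, which rest on the Poincar\'e and Burkholder--Gundy inequalities.

Several ingredients are borrowed. The probability that given points form a component is computed as in \cite{AB,CT}, and Lemma~\ref{lem:local} is a two-colour version of a standard limit for geometric graphs \cite[Theorem 13.25]{Pe}. Chains of occupied cells are a classical way to prove connectivity; see \cite{KH} for the bipartite case. The idea of obtaining a large degree from a red point far from all other red points is taken from \cite{CT}. For one colour, de Graaf and Manthey \cite{GM} proved complete convergence for $p\ge d$ by working on a typical event, through an inequality of Warnke \cite{Wa}. Degree constraints were used to make component counts Lipschitz, in the context of differential privacy, in \cite{KRST}.

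\subsection*{Further questions}
Among the problems raised in \cite{CT}, we do not address the central limit theorem or the case of different densities for the two colours. It would also be interesting to know whether $\Delta(T^n)/\log n$ converges. The constants in our two bounds are far apart.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains two deterministic lemmas and the resulting bound on the expected number of components. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree} and Theorem~\ref{thm:cost} in Section~\ref{sec:cost}. Beyond textbook facts, the only result used without proof is McDiarmid's inequality \eqref{eq:mcd}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Minimum spanning trees}
Let $G$ be a finite connected graph with edge lengths $|e|\ge0$. For $z\ge0$, let $G(z)$ be the graph with all the vertices of $G$ and the edges of length at most $z$, and let $K(z)$ be its number of components. We recall some classical facts.

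\begin{lemma}\label{lem:kruskal}
Let $T$ be an MST of $G$ and let $p>0$.
\begin{enumerate}[(i)]
\item For every $z\ge0$, exactly $K(z)-1$ edges of $T$ are longer than $z$.
\item An edge that is strictly shorter than all other edges at one of its ends belongs to $T$.
\item For every $\rho\in(0,\infty]$, the tree $T$ minimizes $\sum_{e\in S}\min\{|e|,\rho\}^p$ among all spanning trees $S$. Moreover,
\begin{equation}\label{eq:kruskal}
\sum_{e\in T}|e|^p=\int_0^\infty\bra{K(z)-1}pz^{p-1}\,dz.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_S(z)$ be the number of edges longer than $z$ in a spanning tree $S$. Deleting them leaves a forest $S(z)\subseteq G(z)$ with $N_S(z)+1$ components, so $N_S(z)\ge K(z)-1$. If an edge of $G(z)$ joined two components of $T(z)$, the path in $T$ between its ends would contain an edge longer than $z$, and exchanging the two edges would shorten $T$. Thus $T(z)$ and $G(z)$ have the same components, which gives (i).

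For (ii), let $e$ be the edge and take $z=|e|$. The end in question is not isolated in $G(z)$, hence not in $T(z)$, and $e$ is its only edge in $G(z)$. Finally, (iii) follows from $N_S\ge K-1=N_T$ and
\[ \sum_{e\in S}\min\{|e|,\rho\}^p=\int_0^\rho N_S(z)\,pz^{p-1}\,dz.\qedhere\]
\end{proof}

\subsection{Bipartite graphs in the cube}
Now let $G$ be the complete bipartite graph on non-empty finite sets of red and blue points of $[0,1]^d$. Partition the cube into $m^d$ cubic \emph{cells} of side $1/m$. List them as $Q_1,\dots,Q_{m^d}$ so that consecutive cells share a face. Such a list exists by induction on $d$: run through successive layers alternately forwards and backwards. Set $Q_0=Q_1$, and call a vertex in $Q_i$, $i\ge1$, \emph{blocked} if $Q_{i-1}$ contains no vertex of the opposite colour.

\begin{lemma}\label{lem:blocked}
If $z\ge2\sqrt d/m$, then $K(z)-1$ is at most the number of blocked vertices.
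\end{lemma}

\begin{proof}
Two vertices of opposite colours in the same cell, or in consecutive cells, are adjacent in $G(z)$. Take a component without blocked vertices, and in it a vertex whose cell $Q_i$ has the least index $i\ge1$. This vertex has a neighbour in $Q_{i-1}$, so $i=1$. The component therefore contains a red and a blue vertex of $Q_1$, and hence all the vertices of $Q_1$. So at most one component has no blocked vertex.
\end{proof}

\subsection{Probabilistic estimates}
Put $\alpha=\frac12\min\{\alpha_R,\alpha_B\}$. From now on $n$ is so large that $n_R,n_B\ge\alpha n$. We write $K^n(z)$ for the number of components of $G^n(z)$.

\begin{proposition}\label{prop:key}
Let $c=\alpha(3\sqrt d)^{-d}$. For every $z>0$,
\begin{equation}\label{eq:key}
0\le\EE\sqa{K^n(z)-1}\le n\exp(-cnz^d).
\end{equation}
\end{proposition}

\begin{proof}
If $z\ge\sqrt d$, then $K^n(z)=1$. Otherwise apply Lemma~\ref{lem:blocked} with $m=\lceil2\sqrt d/z\rceil\le3\sqrt d/z$. Given its position, each of the $n$ vertices is blocked with probability at most $(1-m^{-d})^{\alpha n}\le\exp(-cnz^d)$.
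\end{proof}

We shall use McDiarmid's inequality \cite[Lemma 1.2]{Mc} in the following form. Let $F$ be a measurable function of $n$ independent random variables, whose value changes by at most $b$ whenever a single variable is changed. Then
\begin{equation}\label{eq:mcd}
P\bra{\abs{F-\EE\sqa F}\ge t}\le2\exp\bra{-\frac{2t^2}{nb^2}}\qquad\text{for every }t>0.
\end{equation}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

The theorem follows from the next two lemmas, the second taken with $a=2$. Only the second is needed for Theorem~\ref{thm:cost}.

\begin{lemma}\label{lem:lower}
Let $\gamma=\omega_d6^{-d}$. For $n$ large,
\[ P\bra{\Delta(T^n)<\frac{\alpha\gamma}{16}\log n}\le2\exp\bra{-\frac{\alpha^2\gamma^2}{8}\sqrt n}.\]
\end{lemma}

\begin{proof}
Use cells of side $1/m$ with $m=\lceil(4n/\log n)^{1/d}\rceil$. For $n$ large, their volume $q=m^{-d}$ satisfies $\frac18\log n\le nq\le\frac14\log n$. The \emph{core} of a cell is the concentric open ball of radius $1/(6m)$. It has volume $\gamma q$, so the number of blue points in it is binomial with mean
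\[ \mu=n_B\gamma q\ge\frac{\alpha\gamma}{8}\log n.\]
Call a cell a \emph{star} if it contains exactly one red point, and its core contains this red point and at least $\mu/2$ blue points. Each of these blue points is at distance less than $1/(3m)$ from that red point, and more than $1/(3m)$ from all other red points. By Lemma~\ref{lem:kruskal}(ii), the existence of a star forces $\Delta(T^n)\ge\mu/2$.

Let $M$ be the number of stars, and let $n$ be large. By Chebyshev's inequality, a given core contains at least $\mu/2$ blue points with probability at least $1-4/\mu\ge1/2$. Since $n_R\le(1-q)n$, we also have $(1-q)^{n_R}\ge e^{-n_Rq/(1-q)}\ge e^{-nq}\ge n^{-1/4}$. The two colours are independent, so
\[ \EE\sqa M\ge m^d\cdot n_R\gamma q(1-q)^{n_R-1}\cdot\frac12\ge\frac{\alpha\gamma}{2}n^{3/4}.\]
Moving one point affects at most two cells. Hence \eqref{eq:mcd}, with $b=2$ and $t=\EE\sqa M$, gives the required bound on $P(M=0)$.
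\end{proof}

\begin{lemma}\label{lem:upper}
Given $a>0$, put
\[ \rho=\bra{\frac{(a+1)\log n}{cn}}^{1/d},\qquad A=(a+1)\bra{1+\frac{2\omega_d}{c}}.\]
Let $E^n$ be the event that all edges of $T^n$ have length at most $\rho$ and $\Delta(T^n)\le A\log n$. Then $P(E^n)\ge1-2n^{-a}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kruskal}(i) and \eqref{eq:key}, the expected number of edges of $T^n$ longer than $\rho$ is at most $n^{-a}$. So $T^n\subseteq G^n(\rho)$ outside an event of probability at most $n^{-a}$.

Given the position of a vertex, its degree $Z$ in $G^n(\rho)$ is binomial with mean at most $n\omega_d\rho^d$. Hence $\EE[e^Z]\le\exp((e-1)n\omega_d\rho^d)\le n^{2\omega_d(a+1)/c}$, and Markov's inequality gives $P(Z>A\log n)\le n^{-a-1}$. A union bound over the $n$ vertices completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:cost}}\label{sec:cost}

We begin with the number of components at a single length scale.

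\begin{lemma}\label{lem:local}
For every $y>0$,
\[ \lim_{n\to\infty}\frac{\EE\sqa{K^n((y/n)^{1/d})}}{n}=\kappa(y):=\sum_{\substack{k_R,k_B\ge0\\ k\ge1}}\frac{\alpha_R^{k_R}}{k_R!}\frac{\alpha_B^{k_B}}{k_B!}\,y^{k-1}\int_{\Theta(k_R,k_B)}e^{-yW(u)}\,du.\]
\end{lemma}

\begin{proof}
Put $z=(y/n)^{1/d}$. Fix $k_R,k_B$, and let $J^n$ be the number of components of $G^n(z)$ with exactly $k_R$ red and $k_B$ blue vertices. Choose that many vertices of each colour, and write their positions, red ones first, as $x+zu_1,\dots,x+zu_k$ with $u_1=0$. This change of variables has Jacobian $z^{d(k-1)}=(y/n)^{k-1}$, and the positions lie in the cube exactly when every $u_i$ lies in $U=z^{-1}([0,1]^d-x)$.

The chosen vertices form a component if and only if $u\in\Theta(k_R,k_B)$, no other red point lies in $x+zD(u_B)$, and no other blue point lies in $x+zD(u_R)$. Therefore
\[ \frac{\EE\sqa{J^n}}{n}=\frac{1}{n^k}\binom{n_R}{k_R}\binom{n_B}{k_B}\,y^{k-1}\int_{[0,1]^d}\int_{\Theta(k_R,k_B)}h_n(x,u)\,du\,dx,\]
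where
\[ h_n(x,u)=I_{U^k}(u)\bra{1-\frac yn|D(u_B)\cap U|}^{n_R-k_R}\bra{1-\frac yn|D(u_R)\cap U|}^{n_B-k_B}.\]
If $x$ is interior to the cube, then $U$ contains any given bounded set once $n$ is large, so $h_n(x,u)\to e^{-yW(u)}$. Also $0\le h_n\le1$, and $\Theta(k_R,k_B)$ is bounded. By bounded convergence, $\EE\sqa{J^n}/n$ tends to the term of $\kappa(y)$ with index $(k_R,k_B)$.

At most $n/\ell$ components have more than $\ell$ vertices. Writing $\kappa_\ell(y)$ for the sum of the finitely many terms with $k\le\ell$, we obtain
\[ \kappa_\ell(y)\le\liminf_{n\to\infty}\frac{\EE\sqa{K^n(z)}}{n}\le\limsup_{n\to\infty}\frac{\EE\sqa{K^n(z)}}{n}\le\kappa_\ell(y)+\frac1\ell.\]
Now let $\ell\to\infty$.
\end{proof}

Integration over the scales gives the first half of the theorem.

\begin{proposition}\label{prop:mean}
For every $p>0$, \eqref{eq:mean} holds with $\beta$ given by \eqref{eq:series}.
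\end{proposition}

\begin{proof}
Take expectations in \eqref{eq:kruskal} and substitute $z=(y/n)^{1/d}$:
\[ \frac{\EE\sqa{L^n}}{n^{1-p/d}}=\frac pd\int_0^\infty\frac{\EE\sqa{K^n((y/n)^{1/d})-1}}{n}\,y^{p/d-1}\,dy.\]
By \eqref{eq:key}, the integrand lies between $0$ and the integrable function $e^{-cy}y^{p/d-1}$. By Lemma~\ref{lem:local} and dominated convergence, the right-hand side tends to the finite number $\frac pd\int_0^\infty\kappa(y)y^{p/d-1}dy$. All terms of $\kappa$ are non-negative, so Tonelli's theorem and the identity
\[ \int_0^\infty y^{k-2+p/d}e^{-yW(u)}\,dy=\Gamma\bra{k-1+\frac pd}W(u)^{-(k-1+p/d)}\]
turn this number into \eqref{eq:series}. It is positive because the terms with $k=1$ are.
\end{proof}

The second half follows from \eqref{eq:mcd}, applied to a capped version of the problem.

\begin{proposition}\label{prop:complete}
For every $p>0$, $L^n/n^{1-p/d}$ converges completely to $\beta$.
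\end{proposition}

\begin{proof}
Take $\rho$, $A$ and $E^n$ from Lemma~\ref{lem:upper} with $a=2+p/d$. Let $\mathcal S$ be the family of bipartite spanning trees on the $n$ labelled vertices with maximum degree at most $A\log n$. This family does not depend on the positions of the points, and it is non-empty because $P(E^n)>0$. Define
\[ F=\min_{S\in\mathcal S}\ \sum_{e\in S}\min\{|e|,\rho\}^p.\]
Moving one point changes each of these sums, and hence their minimum, by at most $b=A\rho^p\log n$.

On $E^n$, the tree $T^n$ belongs to $\mathcal S$ and its sum equals $L^n$. By Lemma~\ref{lem:kruskal}(iii) no spanning tree has a smaller sum, so $F=L^n$ on $E^n$. Both $F$ and $L^n$ always lie in $[0,nd^{p/2}]$, whence
\[ \abs{\EE\sqa F-\EE\sqa{L^n}}\le2d^{p/2}n^{1-a}=o(n^{1-p/d}).\]
Thus $\EE\sqa F/n^{1-p/d}\to\beta$ by Proposition~\ref{prop:mean}. For $\epsilon>0$ and $n$ large, \eqref{eq:mcd} now gives
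\[\begin{split}
P\bra{\abs{\frac{L^n}{n^{1-p/d}}-\beta}>2\epsilon}&\le P(F\ne L^n)+P\bra{\abs{F-\EE\sqa F}\ge\epsilon n^{1-p/d}}\\
&\le\frac{2}{n^2}+2\exp\bra{-\frac{\epsilon^2n}{C(\log n)^{2+2p/d}}},
\end{split}\]
with $C=C(d,p,\alpha_R)$. The right-hand side is summable in $n$.
\end{proof}

Almost sure convergence follows from the Borel--Cantelli lemma, and Theorem~\ref{thm:cost} is proved.

\end{document}
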